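\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathbb F}
\newcommand{\PMC}{\operatorname{PMC}}
\newcommand{\PCSP}{\operatorname{PCSP}}
\newcommand{\QPCSP}{\operatorname{QPCSP}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\AT}{\operatorname{AT}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\msg}{\operatorname{msg}}
\newcommand{\lst}{\operatorname{list}}
\newcommand{\NP}{\mathsf{NP}}
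\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{Promise Constraint Satisfaction with Quantifiers:\\ A Pentachotomy and a Boolean Gap Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Madelaine and Martin says that evaluating positive equality-free sentences in a fixed finite structure is in $\mathsf L$, $\NP$-complete, $\coNP$-complete or $\PSPACE$-complete. In the promise version, one must tell sentences that are true in a structure $\A$ from sentences that are false even in a weaker structure $\B$. Asimi, Barto and Butti (2022) introduced this version and left its classification open. We complete the classification for all finite templates. There are five classes, and the new one consists of problems complete for promise $\NP\cap\coNP$.

\smallskip
Without disjunction one obtains quantified promise CSPs. We show that every Boolean quantified promise CSP is in $\NP$ or is $\PSPACE$-complete, according to whether its polymorphisms can depend on arbitrarily many variables. For symmetric relations with negations this gives a trichotomy into $\mathsf P$, $\NP$-complete and $\PSPACE$-complete problems. Our proofs carry the polymorphism method of Austrin--Guruswami--H\aa stad and Brakensiek--Guruswami over to games. The main new ingredient is a way to decode a strategy while it is being played, even though most of the opponent's moves may be misread.
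\end{abstract}

\section{Introduction}\label{sec:intro}

A first-order sentence is \emph{positive} if it is built from relational atoms using $\wedge,\vee,\exists,\forall$, with neither negation nor equality. For a fixed finite structure $\A$, the \emph{model checking problem} asks whether a given positive sentence is true in $\A$. Allowing only $\exists$ and $\wedge$ gives the constraint satisfaction problem (CSP) of $\A$. Allowing $\exists,\forall$ and $\wedge$ gives its quantified CSP.

Several classification theorems are known for these problems. Every Boolean quantified CSP is in $\mathsf P$ or $\PSPACE$-complete~\cite{Sch,Dal,CKS}. On larger domains other complexities occur~\cite{ZM}, but each quantified CSP is in $\Pi_2^{\mathsf P}$ or $\PSPACE$-complete~\cite{Zhuk}. For all positive sentences, Madelaine and Martin~\cite{MM} proved a tetrachotomy: each finite structure gives a problem that is in $\mathsf L$, $\NP$-complete, $\coNP$-complete or $\PSPACE$-complete.

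In a \emph{promise} CSP (PCSP), each relation comes in a strong and a weak form. One must distinguish instances that are strongly satisfiable from those that are not even weakly satisfiable. Building on~\cite{AGH}, Brakensiek and Guruswami~\cite{BG} showed how to read the complexity of a PCSP from its polymorphisms. Polymorphisms that make real use of many coordinates can be used to round relaxations. Polymorphisms controlled by a few coordinates can be decoded to short lists of labels, which gives hardness.

Asimi, Barto and Butti~\cite{ABB} combined promises with quantifiers. For a pair of finite structures, the \emph{promise model checking problem} $\PMC(\A,\B)$ is to distinguish positive sentences true in $\A$ from positive sentences false in $\B$. They classified the fragment without $\forall$, proved partial results for all positive sentences, and left the following open.

\begin{ques}\label{ques:main}
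What is the complexity of $\PMC(\A,\B)$, for each finite template $(\A,\B)$? Does the tetrachotomy survive the promise?
\end{ques}

Their bounds are stated in terms of \emph{surjective multi-homomorphisms}, or \emph{smuhoms}. These are set-valued maps from $A$ onto $B$ that preserve the relations, and they play the role of polymorphisms for this logic. A smuhom is a \emph{$\forall$-smuhom} if one of its values is all of $B$. It is an \emph{$\exists$-smuhom} if all its values have a common element.

\begin{thm}[Main]\label{thm:penta}
Let $(\A,\B)$ be a finite template. Then $\PMC(\A,\B)$ is

a) in $\mathsf L$, if some smuhom is both a $\forall$-smuhom and an $\exists$-smuhom;

b) $(\NP\cap\coNP)$-complete, if both kinds exist but no smuhom is of both kinds;

c) $\NP$-complete, if there is a $\forall$-smuhom but no $\exists$-smuhom;

d) $\coNP$-complete, if there is an $\exists$-smuhom but no $\forall$-smuhom;

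e) $\PSPACE$-complete, if neither kind exists.
\end{thm}

All classes here are classes of promise problems. The upper bounds, and cases (c) and (d), are due to~\cite{ABB}. The hardness in (b) and (e) is new. For general templates, case (e) was only known to be $\NP$-hard and $\coNP$-hard. Case (b) cannot occur when $\A=\B$, because smuhoms can then be composed. By~\cite{ESY}, the problems in (b) are $\NP$-hard under Turing reductions. They are not $\NP$-hard under many-one reductions unless $\NP=\coNP$.

Our method also works without disjunction. Let $\Gamma$ be a finite set of pairs $(P,Q)$ of Boolean relations with $P\subseteq Q$, and let $\QPCSP(\Gamma)$ be the quantified version of $\PCSP(\Gamma)$. Say that $\Gamma$ has \emph{bounded essential arity} if, for some $C$, each of its polymorphisms depends on at most $C$ coordinates.

\begin{thm}\label{thm:gap}
Let $\Gamma$ be any finite set of Boolean promise relations. If $\Gamma$ has bounded essential arity, then $\QPCSP(\Gamma)$ is $\PSPACE$-complete. Otherwise, $\QPCSP(\Gamma)$ is in $\NP$.
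\end{thm}

For the templates classified in~\cite{BG}, we determine the complexity exactly.

\begin{thm}\label{thm:tri}
Let $\Gamma$ be a finite set of symmetric Boolean promise relations that allows negations. Then $\QPCSP(\Gamma)$ is

a) in $\mathsf P$, if one of Parity, Majority, Alternating-Threshold or their negations is a polymorphism in all odd arities;

b) $\PSPACE$-complete, if $\Gamma$ has bounded essential arity;

c) $\NP$-complete otherwise.
\end{thm}

The following examples show that the new cases occur. In the first two, $A=B=\{1,2,3\}$ and there is one relation, with $R^\A=\{(1,2,3)\}$. They are the test cases proposed in~\cite{ABB}.

\smallskip\noindent\textbf{\emph{A fifth class.}} Let $R^\B=(B\times\{2\}\times\{3\})\cup(\{1,2\}\times\{2\}\times\{2,3\})$. The first box is the only $\forall$-smuhom, and it is not an $\exists$-smuhom. The second box is an $\exists$-smuhom. The problem is $(\NP\cap\coNP)$-complete.

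\smallskip\noindent\textbf{\emph{The exclusion game.}} Let $R^\B=\{2,3\}\times\{1,3\}\times\{1,2\}$. A move in $\B$ merely rules out one of the three values of $\A$. Neither kind of smuhom exists, so the problem is $\PSPACE$-complete.

\smallskip\noindent\textbf{\emph{Quantified $(2+\epsilon)$-SAT.}} Consider quantified CNF formulas with $2g+1$ literals per clause. It is $\PSPACE$-hard to tell whether the existential player can make $g$ literals true in every clause, or cannot even satisfy the formula. Indeed, this template has bounded essential arity~\cite{AGH}.

\smallskip\noindent\textbf{\emph{One versus at most two.}} Let $P$ and $Q$ consist of the vectors in $\{0,1\}^4$ of weight $1$, and of weight $1$ or $2$, and allow negations. On $P$, Parity and Alternating-Threshold can output weight $3$, Majority can output weight $0$, and unary negation outputs weight $3$. However, $\Maj_3(x_1,x_2,\neg\Maj_L(y))$ is a polymorphism for all odd $L$, since a majority of vectors from $P$ has weight at most $1$. So the quantified problem is $\NP$-complete, a case that is absent from the Boolean classification without promises.

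\subsection{Proof Overview}

We view a sentence as a game between an existential and a universal player. The algorithmic idea behind Theorem~\ref{thm:gap} is short. A function with many essential coordinates has a point with many sensitive coordinates. Each sensitive coordinate lets the existential player absorb one universal variable. So linearly many strong plays can be combined into a complete weak strategy.

For hardness, we ask the existential player to write down long codes of small pieces of a transcript. As in~\cite{BG}, every table that passes the weak tests decodes to a short list, and from these lists we assemble a bounded number of complete plays. Alternation creates two difficulties. First, the decoded plays can change as new tables appear. Second, the universal player does not control what a play records as his move. If a table is the parity of three plays, for instance, two of them may record anything at all.

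What the universal player can do is keep \emph{some} play out of a small set of bad challenges. We therefore reduce from an interactive proof for $\PSPACE$ in which a false claim is never forgotten. In this protocol any $n$ good challenges expose a cheating prover, however many bad ones lie between them. A long enough game then gives some play $n$ good challenges.

For Theorem~\ref{thm:penta}(b), we read one word from each player through a single smuhom. Since it is not of both kinds, it reads at least one of the two words almost faithfully. This gives a gate that acts as AND in $\A$ and as OR in $\B$, and we compose an $\NP$ verifier with a $\coNP$ verifier through it.

\subsection{What Remains Open?}

Theorem~\ref{thm:penta} answers Question~\ref{ques:main} in full. Theorem~\ref{thm:gap} does not say which of its $\NP$ cases are in $\mathsf P$. Even the classification of unquantified Boolean PCSPs is incomplete; see~\cite{BM} for recent progress. We also do not know whether the gap of~\cite{Zhuk} holds for quantified PCSPs on larger domains.

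\subsection{Related Work}

The decoding of juntas comes from~\cite{AGH}. Enforcing minor identities by identifying variables, and the roundings in Section~\ref{sec:round}, come from~\cite{BG}; see~\cite{BBKO} for the general theory. Polymorphisms were applied to quantified CSPs in~\cite{BBCJK}, and our certificates are a promise form of Chen's collapsibility~\cite{Chen}. Passing from short lists on small sets to a global solution, without the PCP theorem, follows Barto and Kozik~\cite{BK}. Our protocol adapts Shen's proof~\cite{Shen} of $\mathsf{IP}=\PSPACE$~\cite{LFKN,Shamir}, and its guarantee is a variant of round-by-round soundness~\cite{CCH}. Interactive proofs were used for the hardness of approximating games in~\cite{CFLS}. The codes in Lemma~\ref{lem:codes} are perfect hash families, as in zero-error list decoding~\cite{Elias}.

\subsection{Organization}

Section~\ref{sec:prelim} gives the definitions. Section~\ref{sec:alg} proves the upper bounds. Section~\ref{sec:tools} develops the protocol and the decoding tools, and Section~\ref{sec:hard} uses them to prove the lower bounds.

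\section{Promise Problems with Quantifiers}\label{sec:prelim}

A promise problem is a pair of disjoint sets of YES and NO instances. It belongs to $\NP$ if some language in $\NP$ contains all its YES instances and none of its NO instances, and likewise for $\mathsf L$, $\mathsf P$, $\coNP$ and $\PSPACE$. It belongs to $\NP\cap\coNP$ if it belongs to both classes, possibly through different languages. Hardness refers to polynomial-time many-one reductions. Empty conjunctions and disjunctions serve as the constants true and false.

\subsection{Surjective multi-homomorphisms}

\begin{df}
Let $\A,\B$ be structures with the same finite relational signature and finite nonempty domains $A,B$. A \emph{smuhom} assigns to each $a\in A$ a nonempty set $f(a)\subseteq B$ so that $\bigcup_a f(a)=B$, and $f(a_1)\times\dots\times f(a_k)\subseteq R^\B$ whenever $(a_1,\dots,a_k)\in R^\A$. It is a \emph{$\forall$-smuhom} if $f(a^*)=B$ for some $a^*$. It is an \emph{$\exists$-smuhom} if some $b^*$ lies in every $f(a)$. The pair $(\A,\B)$ is a \emph{template} if it has a smuhom.
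\end{df}

Templates are exactly the pairs for which every positive sentence true in $\A$ is true in $\B$~\cite{ABB}. For a word $\omega\in A^I$, we write $f(\omega)=\prod_{i\in I}f(\omega_i)$. We need one part of the Galois correspondence of~\cite{ABB}.

\begin{lem}\label{lem:literal}
For every finite $I$ and every $\omega\in A^I$, there is a positive formula $\lambda_\omega$ with free variables indexed by $I$ such that $\A\models\lambda_\omega(\omega)$, and such that $\B\models\lambda_\omega(c)$ implies $c\in f(\omega)$ for some smuhom $f$.
\end{lem}
\begin{proof}
Use variables $w_i$ ($i\in I$), $x_a$ ($a\in A$) and $y_b$ ($b\in B$). For $h:B\to A$, let $s_h$ be the assignment $w_i\mapsto\omega_i$, $x_a\mapsto a$, $y_b\mapsto h(b)$. Let $\delta_h$ be the conjunction of all atoms on these variables that $s_h$ satisfies in $\A$. Put $\lambda_\omega(w)=\exists x\,\forall y\,\bigvee_h\delta_h$. The choice $x_a=a$ shows that $\A\models\lambda_\omega(\omega)$.

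If $\B\models\lambda_\omega(c)$, then some $\delta_h$ is satisfied in $\B$ by an assignment $s$ with $s(w)=c$ and $s(y_b)=b$ for all $b$. Let $f(a)=\{s(v):s_h(v)=a\}$. The variables $x_a$ make these sets nonempty, the variables $y_b$ make $f$ surjective, and $\delta_h$ says that $f$ preserves the relations. Finally, $c\in f(\omega)$.
\end{proof}

\subsection{Polymorphisms}

\begin{df}
Let $\Gamma$ be a finite set of pairs $(P,Q)$ with $P\subseteq Q\subseteq\{0,1\}^k$, where $k$ may vary. An instance $\Psi$ of $\QPCSP(\Gamma)$ is a quantifier prefix followed by a conjunction of clauses, each applying a pair from $\Gamma$ to a tuple of variables. Reading every pair as $P$, or every pair as $Q$, gives sentences $\Psi_P$ and $\Psi_Q$. The instance is YES if $\Psi_P$ is true and NO if $\Psi_Q$ is false.
\end{df}

The problem $\PCSP(\Gamma)$ is the special case with no universal variables. A \emph{polymorphism} of $\Gamma$ is a function $f:\{0,1\}^L\to\{0,1\}$ such that, for each $(P,Q)\in\Gamma$, applying $f$ coordinatewise to any $L$ tuples of $P$ gives a tuple of $Q$. A coordinate is \emph{sensitive} at a point if flipping it there changes $f$. It is \emph{essential} if it is sensitive at some point.

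\begin{thm}[Simon~\cite{Simon}]\label{thm:simon}
A Boolean function with at most $s$ sensitive coordinates at each point has at most $s4^s$ essential coordinates.
\end{thm}

We call $\Gamma$ \emph{symmetric} if membership in each of its relations depends only on Hamming weight. It \emph{allows negations} if it contains the pair $(\neq,\neq)$. For odd $L$, let $\Par_L$ and $\Maj_L$ be parity and majority. The Alternating-Threshold function $\AT_L$ equals $1$ exactly when $x_1-x_2+\dots+x_L>0$.

\begin{thm}[Brakensiek and Guruswami~\cite{BG}]\label{thm:BG}
Let $\Gamma$ be symmetric and allow negations. If none of the six families $\Par_L$, $\Maj_L$, $\AT_L$, $\neg\Par_L$, $\neg\Maj_L$, $\neg\AT_L$ ($L$ odd) consists entirely of polymorphisms, then $\PCSP(\Gamma)$ is $\NP$-hard.
\end{thm}

\section{Algorithms and Certificates}\label{sec:alg}

All our problems are in $\PSPACE$, since one can evaluate the strong sentence. This section proves the remaining upper bounds.

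\subsection{Smuhoms of the two kinds}

We include a proof of the following result for completeness.

\begin{prop}[\cite{ABB}]\label{prop:upper}
$\PMC(\A,\B)$ is in $\NP$ if there is a $\forall$-smuhom, in $\coNP$ if there is an $\exists$-smuhom, and in $\mathsf L$ if some smuhom is of both kinds.
\end{prop}
\begin{proof}
Take the input in prenex form. In each case we give a test that is implied by truth in $\A$ and that implies truth in $\B$.

\textbf{Case 1,} $f(a^*)=B$. Test whether the matrix has a satisfying assignment $s$ in $\A$ with all universal variables equal to $a^*$. A winning strategy in $\A$ provides one. Given $s$, playing an element of $f(s(v))$ for each existential $v$ wins in $\B$.

\textbf{Case 2,} $b^*\in f(a)$ for all $a$. Test whether always playing $b^*$ wins in $\B$. Suppose the sentence is true in $\A$. Given universal moves in $B$, choose preimages under $f$ and answer them in $\A$. Applying $f$ shows that the answers $b^*$ satisfy the matrix in $\B$.

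\textbf{Case 3,} one $f$ has both properties. Call an atom \emph{safe} if it holds in $\B$ whenever its existential variables equal $b^*$. Test whether the matrix holds when exactly the safe atoms are true. This takes logarithmic space~\cite{Lynch}. If the test succeeds, playing $b^*$ wins in $\B$. If the sentence is true in $\A$, every atom satisfied by the assignment $s$ of Case 1 is safe, so the test succeeds.
\end{proof}

\subsection{Unbounded essential arity}

Let $\Psi$ be an instance of $\QPCSP(\Gamma)$ with universal variables $u_1,\dots,u_n$. By adding a dummy variable, we may assume $n\ge1$.

\begin{df}
For $\beta\in\{0,1\}$, a \emph{$\beta$-certificate} is a list $a^0,a^1,b^1,\dots,b^n$ of assignments to all the variables of $\Psi$ such that:
\begin{enumerate}
\item[(C1)] each of them satisfies every clause of $\Psi_P$;
\item[(C2)] $a^0(u_j)=0$ and $a^1(u_j)=1$ for all $j$, while $b^i(u_j)=\beta$ if and only if $j\ne i$;
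\item[(C3)] $b^i$ agrees with $a^\beta$ on all variables quantified before $u_i$.
\end{enumerate}
\end{df}

If $\Psi_P$ is true, then running a winning strategy against these $n+2$ sequences of moves gives a $\beta$-certificate, for either $\beta$.

\begin{lem}\label{lem:NP}
If $\Gamma$ does not have bounded essential arity, then $\QPCSP(\Gamma)$ is in $\NP$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:simon}, for every $n$ some polymorphism has a point with at least $2n$ sensitive coordinates. At least $n$ of them have the same value at that point. One value $\beta$ works for infinitely many $n$, and hence for all $n$. It suffices to show that a $\beta$-certificate makes $\Psi_Q$ true.

Choose a polymorphism $f$ of arity $L$ and a point $c$ at which the coordinates $1,\dots,n$ are sensitive and equal to $\beta$. For universal moves $x\in\{0,1\}^n$, define assignments $r^1,\dots,r^L$ by
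\[
r^i=\begin{cases} b^i & \text{if } i\le n\text{ and }x_i\ne f(c),\\ a^{c_i}&\text{otherwise,}\end{cases}
\]
and put $s(v)=f(r^1(v),\dots,r^L(v))$. By (C1), $s$ satisfies every clause of $\Psi_Q$. By (C2), the input to $f$ at $u_i$ is $c$ if $x_i=f(c)$, and is $c$ with coordinate $i$ flipped otherwise. Thus $s(u_i)=x_i$. By (C3), $s(v)$ does not depend on $x_i$ when $v$ precedes $u_i$. So $s$ is a winning strategy.
\end{proof}

\subsection{Parity, Majority and Alternating-Threshold}\label{sec:round}

\begin{lem}\label{lem:P}
If one of the six families in Theorem~\ref{thm:BG} consists of polymorphisms of $\Gamma$, then $\QPCSP(\Gamma)$ is in $\mathsf P$.
\end{lem}
\begin{proof}
We look for a $0$-certificate with (C1) relaxed, and accept if we find one. For Parity, the values lie in $\F_2$ and the tuple of each clause must lie in the affine hull of $P$. For Alternating-Threshold we use integer values and integer affine combinations. For Majority we use rational values and convex combinations. In that last case we also require, for each variable, a solution of the relaxed clauses alone in which this variable is $0$ or $1$.

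These tests take polynomial time, by Gaussian elimination, by~\cite{KB}, and by linear programming. YES instances pass them. Suppose now that $\Psi$ passes. For universal moves $x$, let $e=\sum_i x_i(b^i-a^0)$. Then $e(u_i)=x_i$, and $e(v)$ does not depend on moves made after $v$.

\textbf{Case 1,} Parity. Play $a^0+e$. On each clause this is the sum modulo $2$ of an odd number of tuples of $P$, so it lies in $Q$.

\textbf{Case 2,} Alternating-Threshold. Play $1$ exactly where $a^0+e$ is positive. On each clause, $a^0+e$ is an integer combination of tuples of $P$ with coefficients summing to $1$. It is therefore an alternating sum of an odd number of them, and the tuple played lies in $Q$.

\textbf{Case 3,} Majority. A generic rational convex combination $w$ of the additional solutions satisfies the relaxed clauses and has no coordinate equal to $1/2$. Let $\mu=1/(4n)$ and
\[
z=(\tfrac12-\mu)a^1+(\tfrac12+\mu)a^0+2\mu e.
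\]
This is a convex combination of the vectors in the certificate, and $z(u_i)=\frac12+\mu(2x_i-1)$. Play $z(v)$ rounded to the nearer of $0$ and $1$, using $w(v)$ instead if $z(v)=1/2$. For small rational $\epsilon>0$, this is the rounding of $(1-\epsilon)z+\epsilon w$, which has no coordinate equal to $1/2$. On each clause that vector is the average of a list of tuples of $P$. Double the list and add one more tuple of $P$. The majority of the resulting odd list is the tuple played, so it lies in $Q$.

In each case the strategy gives $u_i$ the value $x_i$, so $\Psi_Q$ is true. For a negated family, run the same strategy against the negated universal moves and negate its answers.
\end{proof}

\section{Decoding Tools}\label{sec:tools}

\subsection{A protocol that never forgets}

A \emph{protocol} with $T$ rounds and challenge length $N$ is a system of constraints of arity at most $3$ on Boolean variables $V=V_0\sqcup\dots\sqcup V_T$. For $t\ge1$, the set $V_t$ contains $N$ designated \emph{challenge bits}. Write $V_{\le t}=V_0\cup\dots\cup V_t$. An assignment to $V_{\le t}$ is \emph{valid} if it satisfies all constraints whose variables lie in $V_{\le t}$.

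Throughout, $\varphi$ denotes a closed prenex quantified Boolean formula with a 3-CNF matrix. Deciding its truth is $\PSPACE$-complete.

\begin{lem}\label{lem:protocol}
From $\varphi$ one can compute in polynomial time positive integers $n,\Delta\le\operatorname{poly}(|\varphi|)$ with the following property. Let $T\ge1$, $D=2T\Delta$ and $2^N>D$. Then in time $\operatorname{poly}(|\varphi|,T,2^N)$ one can construct a protocol with $T$ rounds and challenge length $N$ such that:
\begin{itemize}
\item Completeness: If $\varphi$ is true, an \emph{honest prover} can assign $V_0$ and then, in each round $t$, receive arbitrary challenge bits and assign the rest of $V_t$, so that the final assignment is valid.
\item Soundness: If $\varphi$ is false, every assignment $z$ to any $V_{\le t}$ has a set $\Bad(z)\subseteq\{0,1\}^N$ of size at most $D$ for which the following holds. Call round $s\ge1$ of an assignment \emph{good} if its challenge lies outside the set $\Bad$ of its restriction to $V_{\le s-1}$. Then every valid assignment to any $V_{\le t}$ has fewer than $n$ good rounds.
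\end{itemize}
\end{lem}

The point is that $n$ does not depend on $T$.

\begin{proof}
Let $\varphi$ have $m\ge1$ clauses and variables $x_1,\dots,x_k$, quantified in this order. Identify $\{0,1\}^N$ with the field $\F$ of order $2^N$. Put $n=k(k+1)$ and $\Delta=3mk$.

We first recall the polynomials of~\cite{Shen}. Write each literal $\ell$ as $x_j$ or $1-x_j$, and let $p_n$ be the product over all clauses of $1-\prod_\ell(1-\ell)$. For a polynomial $p$ and an index $j$, let $p^0,p^1$ be its restrictions to $x_j=0,1$, and define
\[
\forall_jp=p^0p^1,\qquad \exists_jp=1-(1-p^0)(1-p^1),\qquad R_jp=(1-x_j)p^0+x_jp^1.
\]
Starting from $p_n$, for $j=k,\dots,1$ apply $R_1,\dots,R_k$ and then the operator for the quantifier of $x_j$. Call the successive results $p_{n-1},\dots,p_0$. Each has degree at most $3m$ in every variable, and so total degree at most $\Delta$. The operators $R_j$ preserve values at Boolean points and introduce no new variables, so $p_0$ is the constant truth value of $\varphi$. For each $i<n$ and $\xi\in\F^k$,
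\begin{equation}\label{eq:step}
p_i(\xi)=O_i\bigl(\xi,p_{i+1}(\xi^0),p_{i+1}(\xi^1)\bigr).
\end{equation}
Here $O_i$ is one of the three displayed expressions, and $\xi^b$ is $\xi$ with the relevant coordinate set to $b$.

The verifier keeps lists $\mathcal C_0,\dots,\mathcal C_n$ of \emph{claims} $(\xi,v)\in\F^k\times\F$. A claim in $\mathcal C_i$ is \emph{false} if $p_i(\xi)\ne v$. Initially $\mathcal C_0$ holds the claim $(\mathbf 0,1)$ and the other lists are empty. Claims are never removed, and no list will exceed $2T$ claims. Fix distinct $\theta_1,\dots,\theta_{2T}\in\F$. If $\mathcal C_i$ consists of $(\xi_1,v_1),(\xi_2,v_2),\dots$, let $\gamma_i:\F\to\F^k$ be the interpolating curve with $\gamma_i(\theta_s)=\xi_s$. It has degree less than $2T$; for an empty list take $\gamma_i=0$.

Round $0$ consists of Step 2 below. Every later round receives a challenge $\rho\in\F$ and performs both steps.
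\begin{enumerate}
\item For each $i<n$, take $\gamma_i$ and $h_i$ from the end of the previous round, and let $\xi=\gamma_i(\rho)$. The prover states $v^0,v^1\in\F$. The verifier checks that $h_i(\rho)=O_i(\xi,v^0,v^1)$, and appends $(\xi^0,v^0)$ and $(\xi^1,v^1)$ to $\mathcal C_{i+1}$.
\item For each $i<n$, the prover states a new univariate polynomial $h_i$ of degree at most $D$. The verifier checks that $h_i(\theta_s)=v_s$ for every claim $(\xi_s,v_s)$ of $\mathcal C_i$. By evaluating $p_n$, he also checks that no claim of $\mathcal C_n$ is false.
\end{enumerate}
Let $V_t$ consist of the bits of the challenge and statements of round $t$, together with the gates of a fan-in two circuit that performs the checks of round $t$ on the transcript so far. The constraints define the gates and require the output to be $1$.

If $\varphi$ is true, the prover always states true values and $h_i=p_i\circ\gamma_i$. All checks pass, by~\eqref{eq:step}.

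Suppose $\varphi$ is false, so that the initial claim is false. For invalid $z$, put $\Bad(z)=\emptyset$. For valid $z$, define its \emph{depth} as the largest $i$ such that $\mathcal C_i$ contains a false claim. The checks of Step 2 give $i<n$ and $h_i\ne p_i\circ\gamma_i$. Let $\Bad(z)$ be the set of at most $D$ points where these two polynomials agree. If the next challenge lies outside $\Bad(z)$ and the next round is valid, then $O_i(\xi,v^0,v^1)\ne p_i(\xi)$. By~\eqref{eq:step}, one of the new claims in $\mathcal C_{i+1}$ is false. Thus the depth never decreases, increases in each good round, and stays below $n$.
\end{proof}

\subsection{Codes for the two players}

Fix a template $(\A,\B)$, and let $d$ be $|A|$ times the number of its smuhoms. This constant does not depend on the alphabet $\Sigma$ below.

\begin{lem}\label{lem:codes}
Let $\Sigma$ be a finite nonempty set.

a) There are a finite set $I$, a map $\code:\Sigma\to A^I$, and sets $\lst_\exists(c)\subseteq\Sigma$ of size at most $d$ for $c\in B^I$, with the following property. If $c\in f(\code(\sigma))$ for a smuhom $f$ that is not an $\exists$-smuhom, then $\sigma\in\lst_\exists(c)$.

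b) There are a finite set $J$, a map $\msg:\Sigma\to B^J$, and sets $\lst_\forall(\omega)\subseteq\Sigma$ of size at most $d$ for $\omega\in A^J$, with the following property. If $\msg(\sigma)\in f(\omega)$ for a smuhom $f$ that is not a $\forall$-smuhom, then $\sigma\in\lst_\forall(\omega)$.
\end{lem}
\begin{proof}
a) Use the long code: $I=A^\Sigma$ and $\code(\sigma)_h=h(\sigma)$. Fix $c$ and a smuhom $f$ that is not an $\exists$-smuhom. If $|A|$ distinct symbols $\sigma$ had $c\in f(\code(\sigma))$, we could choose $h$ mapping them onto $A$. Then $c_h$ would lie in every $f(a)$, which is impossible. Let $\lst_\exists(c)$ be the union over $f$ of these sets of fewer than $|A|$ symbols.

b) Let $J$ consist of the pairs $(f,h)$, where $f$ is a smuhom that is not a $\forall$-smuhom and $h\in A^\Sigma$. Choose $\msg(\sigma)_{f,h}\in B\setminus f(h(\sigma))$. If $\msg(\sigma)\in f(\omega)$, then $\omega_{f,h}\ne h(\sigma)$ for all $h$. For fixed $f$ and $\omega$, fewer than $|A|$ symbols have this last property, since otherwise some $h$ maps them onto $A$. Again take the union over $f$.
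\end{proof}

\subsection{From short lists to a global assignment}

The next lemma is a variant of the argument of~\cite{BK} in which the test is a monotone formula.

\begin{lem}\label{lem:lists}
Fix $d,w\ge1$. Given a finite set $V$, one can construct in polynomial time a monotone formula $\alpha$ in variables $E_{S,a}$, where $S\subseteq V$, $|S|\le dw$ and $a\in\{0,1\}^S$, such that:
\begin{enumerate}
\item If some $z\in\{0,1\}^V$ has $E_{S,z|_S}$ true for all $S$, then $\alpha$ is true.
\item Suppose that $\alpha$ is true and that, for each $S$, at most $d$ of the $E_{S,a}$ are true. Then some $z\in\{0,1\}^V$ has $E_{S,z|_S}$ true whenever $|S|\le w$.
\end{enumerate}
\end{lem}
\begin{proof}
For $0\le j\le d$ and $|S|\le(d-j)w$, define
\[
\alpha_0(S,a)=\bigwedge_{S'\subseteq S}E_{S',a|_{S'}},\qquad
\alpha_j(S,a)=\bigwedge_{\substack{U\subseteq V\\|U|\le w}}\ \bigvee_{\substack{b\in\{0,1\}^{S\cup U}\\ b|_S=a}}\alpha_{j-1}(S\cup U,b)\quad(j\ge1).
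\]
Let $\alpha=\alpha_d(\emptyset,\emptyset)$. It has constant depth and polynomial size. Part 1 follows by induction on $j$.

For Part 2, let $L_j(S)$ be the set of $a$ for which $\alpha_j(S,a)$ is true. Taking $U=\emptyset$ gives $L_j(S)\subseteq L_{j-1}(S)$, so all these sets have size at most $d$. By induction on $j$, restriction maps $L_j(S)$ into $L_j(S')$ whenever $S'\subseteq S$.

Put $m_i=\max\{|L_{d-i}(S)|:|S|\le iw\}$. Then $1=m_0\le\dots\le m_d\le d$, so $m_i=m_{i+1}$ for some $i<d$. Choose a set $W$ attaining $m_i$, and fix $a\in L_{d-i}(W)$. For $|U|\le w$, each of the $m_i$ elements of $L_{d-i}(W)$ extends to an element of $L_{d-i-1}(W\cup U)$. That set has at most $m_i$ elements, so $a$ has a unique extension $a_U$ in it. Let $z(v)=a_{\{v\}}(v)$. By uniqueness, $a_U$ restricts to $a_{\{v\}}$ for each $v\in U$. Hence $z|_U=a_U|_U$, and $E_{U,z|_U}$ is true because $a_U\in L_0(W\cup U)$.
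\end{proof}

\section{Hardness Arguments}\label{sec:hard}

\subsection{Bounded essential arity}

\begin{thm}\label{thm:junta}
If $\Gamma$ has bounded essential arity, then $\QPCSP(\Gamma)$ is $\PSPACE$-hard.
\end{thm}
\begin{proof}
Let $C\ge1$ bound the number of essential coordinates. Given $\varphi$, take the protocol of Lemma~\ref{lem:protocol} with $T=(C+1)(Cn+1)$ and the least $N$ such that $2^N>D^C$. It has polynomial size.

For $S\subseteq V$ with $|S|\le3C+3$, let $\Sat(S)$ be the set of assignments to $S$ that satisfy the constraints inside $S$. Introduce a table of variables $f_S(y)$, one for each $y:\Sat(S)\to\{0,1\}$. For $S'\subseteq S$, identify $f_{S'}(y)$ with $f_S(y\circ\pi)$, where $\pi:\Sat(S)\to\Sat(S')$ is restriction. For $(P,Q)\in\Gamma$, add the clause on $f_S(y_1),\dots,f_S(y_k)$ whenever $(y_1(a),\dots,y_k(a))\in P$ for all $a\in\Sat(S)$. The weak forms of these clauses say that $f_S$ is a polymorphism with coordinates indexed by $\Sat(S)$.

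The \emph{level} of a variable is the least $t$ for which it occurs in a table with $S\subseteq V_{\le t}$. For a challenge bit $u$, let $X_u$ be the variable $f_{\{u\}}(a\mapsto a(u))$. Quantify the variables by increasing level. Within level $t$, first quantify universally the $X_u$ for the challenge bits of round $t$, and then quantify the others existentially. Call the resulting instance $\Psi$.

This description assumes that each $\Sat(S)$ is nonempty, that the $X_u$ are distinct, and that $X_u$ has level $t$ for $u\in V_t$. We check below that these conditions hold when $\varphi$ is true. If one of them fails, the reduction outputs a fixed NO instance. Such an instance exists: some $Q$ is not the full cube, or else every function would be a polymorphism, and we can quantify its arguments universally.

\smallskip\noindent\emph{Completeness.} Let $\varphi$ be true, and let $z$ be the assignment produced by the honest prover on some sequence of challenges. Then $z|_S\in\Sat(S)$. The rule $f_S(y)=y(z|_S)$ respects the identifications, satisfies the strong clauses, and gives $X_u$ the value $z(u)$. The value of a variable of level $t$ depends only on $z|_{V_{\le t}}$. A challenge bit of round $t$ can be flipped without changing any other challenge bit or the values on $V_{\le t-1}$. So the three conditions above hold, and the rule is a winning strategy for $\Psi_P$.

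\smallskip\noindent\emph{Soundness.} Let $\varphi$ be false, and suppose that the existential player has a winning strategy for $\Psi_Q$. We play against it. After round $t$, every table $f_S$ with $S\subseteq V_{\le t}$ is filled in and is a polymorphism. Let $\Ess(S)\subseteq\Sat(S)$ be its set of essential coordinates. The identifications give
\begin{equation}\label{eq:ess}
\Ess(S')\subseteq\pi(\Ess(S))\qquad\text{for }S'\subseteq S.
\end{equation}

We maintain a \emph{base} $W$, initially empty. At the end of each round $t\ge0$, as long as some $U\subseteq V_{\le t}$ with $|U|\le3$ has $|\Ess(W\cup U)|>|\Ess(W)|$, we replace $W$ by $W\cup U$. This happens at most $C$ times in the whole game, so $|W|\le3C$.

When this process stops, \eqref{eq:ess} shows that restriction is a bijection $\Ess(W\cup U)\to\Ess(W\cup U')$ for all $U'\subseteq U\subseteq V_{\le t}$ with $|U|\le3$. For $a\in\Ess(W)$ and $v\in V_{\le t}$, let $z^a(v)$ be the value at $v$ of the unique extension of $a$ in $\Ess(W\cup\{v\})$. The extension of $a$ in $\Ess(W\cup U)$ then agrees with $z^a$ on $U$. Constraints have arity at most $3$, so each $z^a$ is a valid assignment to $V_{\le t}$. We call these at most $C$ assignments the \emph{plays}.

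Let $g$ be $f_W$, viewed as a function of its essential coordinates. Under the bijection, $f_{W\cup\{u\}}$ is the same function of its own essential coordinates. Hence, for every challenge bit $u\in V_{\le t}$,
\begin{equation}\label{eq:g}
X_u=g\bigl((z^a(u))_{a\in\Ess(W)}\bigr).
\end{equation}

We choose the move of round $t+1$ as follows. Consider all words obtained by applying $g$ bitwise to a family of words $\rho^a\in\Bad(z^a)$, $a\in\Ess(W)$. There are at most $D^C<2^N$ such words; if there are no plays, there is just one, which is constant. We choose a word that is not among them.

Call a round \emph{quiet} if the base does not change at its end. If round $t+1$ is quiet, then $g$ is unchanged, each play extends its earlier self, and~\eqref{eq:g} holds for the new challenge bits. By our choice of move, the round is good for at least one play. At most $C$ of the rounds $1,\dots,T$ are not quiet, so there is a run of more than $Cn$ consecutive quiet rounds. At its end, some play is a valid assignment with more than $n$ good rounds. This contradicts Lemma~\ref{lem:protocol}.
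\end{proof}

Lemma~\ref{lem:NP} and Theorem~\ref{thm:junta} prove Theorem~\ref{thm:gap}. Since $\PCSP(\Gamma)$ is a special case of $\QPCSP(\Gamma)$, adding Lemma~\ref{lem:P} and Theorem~\ref{thm:BG} gives Theorem~\ref{thm:tri}.

\subsection{No smuhom of either kind}

\begin{thm}\label{thm:neither}
If a template $(\A,\B)$ has neither a $\forall$-smuhom nor an $\exists$-smuhom, then $\PMC(\A,\B)$ is $\PSPACE$-hard.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:codes}(b) to an alphabet $\Sigma$ of size $2d$. Encode the words of $A^J$ injectively by strings of some constant length $\ell\ge1$. Given $\varphi$, take the protocol with $T=n$ rounds and challenge length $\ell K$, where $K$ is least such that $2^K>dD$. Split the challenge bits of round $t$ into blocks $U_{t,1},\dots,U_{t,K}$ of size $\ell$. Let $w=\max\{3,\ell,d\}$, and let $\alpha$ be the formula of Lemma~\ref{lem:lists} for $V$.

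For each $S\subseteq V$ with $|S|\le dw$, introduce a tuple $y_S$ of existential variables, indexed as in Lemma~\ref{lem:codes}(a) for the alphabet $\{0,1\}^S$. For each block, introduce a tuple $x_{t,j}$ of universal variables indexed by $J$. For $t=0,\dots,T$ in turn, quantify the tuples $x_{t,j}$ (if $t\ge1$), and then all remaining $y_S$ with $S\subseteq V_{\le t}$.

After this prefix we put $\alpha$, with $E_{S,a}$ replaced by the conjunction of:
\begin{itemize}
\item $\lambda_{\code(a)}(y_S)$;
\item the constant false, if $a$ violates a constraint inside $S$;
\item if $S=U_{t,j}$, the formula $\lambda_\omega(x_{t,j})$ for the word $\omega$ that $a$ encodes, or false if $a$ encodes no word.
\end{itemize}
Each $\lambda$ has constant size, so this is a positive sentence of polynomial size.

\smallskip\noindent\emph{Completeness.} Let $\varphi$ be true. In $\A$, the existential player encodes the universal moves of each round and hands them to the honest prover as a challenge. This builds a valid assignment $z$, and she plays $y_S=\code(z|_S)$. Every $E_{S,z|_S}$ is then true, and so is $\alpha$.

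\smallskip\noindent\emph{Soundness.} Let $\varphi$ be false. We describe a universal strategy in $\B$. Before round $t$, call an assignment $z$ to $V_{\le t-1}$ a \emph{candidate} if $z|_S\in\lst_\exists(y_S)$ for all $S\subseteq V_{\le t-1}$ with $|S|\le d$. There are at most $d$ candidates, because any $d+1$ distinct assignments have distinct restrictions to some set of at most $d$ variables. So at most $dD$ challenges are bad for some candidate.

Say that a challenge \emph{matches} $(\sigma_1,\dots,\sigma_K)\in\Sigma^K$ if its blocks encode words $\omega_1,\dots,\omega_K$ with $\sigma_j\in\lst_\forall(\omega_j)$ for all $j$. Each challenge matches at most $d^K$ sequences. Since $dD\cdot d^K<(2d)^K$, some sequence is matched by none of the bad challenges. We choose it and play $x_{t,j}=\msg(\sigma_j)$.

Suppose that $\alpha$ is true at the end. There is no $\exists$-smuhom, so Lemmas~\ref{lem:literal} and~\ref{lem:codes}(a) show that $E_{S,a}$ implies $a\in\lst_\exists(y_S)$. Lemma~\ref{lem:lists} then gives $z$ with $E_{S,z|_S}$ true whenever $|S|\le w$. This $z$ is valid, and its restriction to each $V_{\le t-1}$ was a candidate. There is no $\forall$-smuhom, so Lemmas~\ref{lem:literal} and~\ref{lem:codes}(b) show that each challenge of $z$ matches the sequence we chose in that round. Thus all $n$ rounds of $z$ are good, which contradicts Lemma~\ref{lem:protocol}.
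\end{proof}

\subsection{No smuhom of both kinds}

For a 3-CNF formula $\psi$, let $\alpha^\psi$ be the formula of Lemma~\ref{lem:lists} on the variables of $\psi$, with $w=3$, and with $E_{S,a}$ replaced by false whenever $a$ violates a clause inside $S$. It has two properties.
\begin{enumerate}
\item[(L1)] If $z$ satisfies $\psi$ and all $E_{S,z|_S}$ are true, then $\alpha^\psi$ is true.
\item[(L2)] If $\psi$ is unsatisfiable and at most $d$ of the $E_{S,a}$ are true for each $S$, then $\alpha^\psi$ is false.
\end{enumerate}
Let $\bar\alpha^\psi$ be its De Morgan dual. This is the monotone formula with $\bar\alpha^\psi(F)=\neg\alpha^\psi(\neg F)$.

\begin{thm}\label{thm:middle}
If no smuhom of a template $(\A,\B)$ is of both kinds, then $\PMC(\A,\B)$ is hard for $\NP\cap\coNP$.
\end{thm}
\begin{proof}
By the Cook--Levin theorem, an instance of a problem in $\NP\cap\coNP$ can be mapped to a pair of 3-CNF formulas $(\psi,\psi')$. For a YES instance, $\psi$ is satisfiable and $\psi'$ is not. For a NO instance, the reverse holds.

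Let $(S,a)$ and $(S',a')$ index the variables of $\alpha^\psi$ and $\alpha^{\psi'}$. Introduce existential tuples $y_S$ for the codes of Lemma~\ref{lem:codes}(a) over $\{0,1\}^S$. Introduce universal tuples $x_{S'}$ for the codes of Lemma~\ref{lem:codes}(b) over $\{0,1\}^{S'}$. Define
\[
M^{S,a}_{S',a'}=\bigvee_{\omega\,:\,a'\notin\lst_\forall(\omega)}\lambda_{(\code(a),\,\omega)}(y_S,x_{S'}),
\qquad
E_{S,a}=\bar\alpha^{\psi'}\Bigl(\bigl(M^{S,a}_{S',a'}\bigr)_{S',a'}\Bigr).
\]
Here $\lambda$ is taken for the concatenated word, so in $\B$ a single smuhom must account for both tuples. The reduction outputs $\exists y\,\forall x\;\alpha^\psi(E)$, which has polynomial size.

\smallskip\noindent\emph{Completeness.} Let $z$ satisfy $\psi$, and let $\psi'$ be unsatisfiable. In $\A$, play $y_S=\code(z|_S)$, and let $x$ be arbitrary. Fix $S$ and put $a=z|_S$. Then $M^{S,a}_{S',a'}$ is true whenever $a'\notin\lst_\forall(x_{S'})$, so for each $S'$ it is false for at most $d$ values of $a'$. By (L2) for $\psi'$, the formula $E_{S,a}$ is true. By (L1) for $\psi$, the sentence is true in $\A$.

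\smallskip\noindent\emph{Soundness.} Let $z'$ satisfy $\psi'$, and let $\psi$ be unsatisfiable. In $\B$, answer any $y$ by $x_{S'}=\msg(z'|_{S'})$. Fix $S$ and $a\notin\lst_\exists(y_S)$. We claim that $M^{S,a}_{S',a'}$ is false whenever $a'=z'|_{S'}$. Otherwise Lemma~\ref{lem:literal} gives a word $\omega$ and a smuhom $f$ with
\[
a'\notin\lst_\forall(\omega),\qquad y_S\in f(\code(a)),\qquad \msg(a')\in f(\omega).
\]
By the two parts of Lemma~\ref{lem:codes}, $f$ is both an $\exists$-smuhom and a $\forall$-smuhom, a contradiction.

By the claim and (L1) for $\psi'$, the formula $E_{S,a}$ is false. Thus at most $d$ of the $E_{S,a}$ are true for each $S$. By (L2) for $\psi$, the sentence is false in $\B$.
\end{proof}

The two halves of this construction also recover the lower bounds of~\cite{ABB}. If there is no $\exists$-smuhom, then $\exists y\;\alpha^\psi(E)$ with $E_{S,a}=\lambda_{\code(a)}(y_S)$ is true in $\A$ when $\psi$ is satisfiable, by (L1), and false in $\B$ otherwise, by (L2). If there is no $\forall$-smuhom, then $\forall x\;\bar\alpha^\psi(F)$ with $F_{S,a}=\bigvee_{\omega:\,a\notin\lst_\forall(\omega)}\lambda_\omega(x_S)$ is true in $\A$ when $\psi$ is unsatisfiable, by (L2), and false in $\B$ otherwise, by (L1). This gives $\NP$-hardness in case (c) and $\coNP$-hardness in case (d).

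Together with Proposition~\ref{prop:upper} and Theorems~\ref{thm:neither} and~\ref{thm:middle}, this proves Theorem~\ref{thm:penta}.

\end{document}
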